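\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\Hh}{\mathcal H}
\newcommand{\X}{\mathcal X}
\newcommand{\Rc}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{Smoothing Lipschitz spacetimes under energy conditions:\\ Thin shells and impulsive waves as limits of smooth metrics}
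\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thin shells, impulsive waves and matched spacetimes have locally Lipschitz metrics, and are meant to idealize smooth distributions of matter. We prove that this idealization is faithful to the null and to the strong energy condition. In every dimension $n\ge3$, a locally Lipschitz Lorentzian metric satisfies either condition distributionally if and only if, on relatively compact regions carrying a temporal function, it is a limit of smooth metrics that satisfy the same condition pointwise. Nothing is assumed about the set where the metric fails to be smooth. We first average the metric over a family of diffeomorphisms, and then remove the curvature error by a correction whose existence follows from an estimate for positive solutions of the linearized vacuum equations. As an application we obtain a Lorentzian gluing theorem for shells of any causal character, including null shells with pressure and energy flux. An example shows that the result fails for the weak energy condition.
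\end{abstract}

\tableofcontents

\section{Introduction}

Many of the spacetimes used in General Relativity are not smooth. A very thin layer of matter is replaced by a shell, and a short burst of radiation by an impulsive wave. The metric is then only locally Lipschitz continuous and its curvature is a distribution \cite{GT}. One trusts such a model because one expects it to be a limit of smooth spacetimes filled with reasonable matter. This leads to a precise question: \emph{if a Lipschitz metric satisfies an energy condition distributionally, is it a limit of smooth metrics which satisfy that condition?}
\medskip

Two lines of work meet in this question. The first comprises the theory of matchings \cite{Isr,BI,MS} and Penrose's cut-and-paste method \cite{Pen}. Manzano, Ohanyan and Steinbauer \cite{MOS} recently extended the latter to null shells with pressure and energy flux in constant-curvature backgrounds, and proved that matched metrics are always locally Lipschitz. Their distributional metric is computed by regarding the shell as a limit of thick shells, but energy conditions are not followed through that limit. For null dust shells with angular regularity, Luk and Rodnianski \cite{LR} construct smooth vacuum approximations. In Riemannian geometry, smoothing across a hypersurface under curvature conditions goes back to Perelman's gluing theorem \cite{Per}; see \cite{Fre} for a recent general account.
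\medskip

The second line is Lorentzian geometry in low regularity, where one mollifies the metric and estimates how much of the energy condition is lost. For $C^1$ metrics Graf \cite{Gra} showed that the loss tends to zero locally uniformly. For Lipschitz metrics the strongest result we know is due to Calisti, Graf, Hafemann, Kunzinger and Steinbauer \cite{CGHKS}: the error in the Ricci tensor is bounded and tends to zero in $L^p$ for $p<\infty$. In general it does not tend to zero uniformly. For this reason Hawking's theorem in \cite{CGHKS}, and the comparison theory of Braun and S\'alamo Candal \cite{BS}, have to be built on integral curvature bounds.
\medskip

In this work we remove the loss altogether. We prove that \emph{every locally Lipschitz metric satisfying the null or the strong energy condition distributionally is a limit of smooth metrics satisfying it strictly}, on any relatively compact region with a temporal function (Theorem \ref{thm:main}). Without a causality assumption, any lower Ricci bound on null or causal vectors is preserved up to an arbitrarily small uniform error (Theorem \ref{thm:delta}). The singular set is arbitrary. Shells may cross, accumulate or change causal character, and the curvature need not be a measure.
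\medskip

Averaging the metric at scale $\eps$ produces a curvature error of order one (Section \ref{sec:av}). We cancel its negative part by adding a tensor of size $\eps^2$. By duality, the only obstructions to doing so are positive solutions of the linearized vacuum equations. These are square integrable, except where they resemble the Dirac term of a cut-and-paste metric (Section \ref{sec:pos}). Along the null hyperplanes that carry such terms, the error has the right sign on average (Section \ref{sec:mean}). Elsewhere only vacuum regions matter, and there the error is almost non-resonant if the mollifier is spread over many scales (Section \ref{sec:vac}). We assemble the metrics in Section \ref{sec:main}. Section \ref{sec:ex} treats thin shells and gives a counterexample for the weak energy condition. The dominant energy condition is left open.
\medskip

Several ingredients are adapted from elsewhere. The sign of the high-frequency contribution to the curvature is due to Isaacson and Burnett \cite{Isa,Bur}, see also \cite{GW}, and we use it through compensated compactness \cite{Tar,Mur}. Stationary limits come from stochastic homogenization \cite{PV}. Lemma \ref{lem:L2} is related to the almost-Schur lemma \cite{DT} and to the higher integrability of non-negative adjoint solutions \cite{FS}. Lemma \ref{lem:cubic} rests on the familiar vanishing of null forms on parallel waves \cite{KM}.

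\subsection{Notation and conventions}

Manifolds have dimension $n\ge3$ and carry an auxiliary Riemannian metric, used to measure lengths. The signature is $(-,+,\dots,+)$. Every statement has two versions, in which $\C_g$ denotes respectively the set of null vectors and the set of causal vectors of $g$.

On $\R^n$, indices are moved with the Minkowski metric $\eta$. We write $\sigma\cdot\tau$ for the $\eta$-contraction, $\wt T=T-\frac12T^\mu{}_\mu\,\eta$ for the trace reversal, $T^\circ$ for the $\eta$-trace-free part, and $X^\perp$ for the $\eta$-orthogonal hyperplane. In contrast, $|\cdot|$, $\tr$, $\Delta$, the contraction $\sigma:\tau$ and the balls $B_R$ are Euclidean. We put
\[
\X=\{X\in\C_\eta: X^0=1\},
\]
which is compact. We fix a radial $\varphi\in C_c^\infty(B_1)$ with $\varphi\ge0$ and $\int\varphi=1$, and set $\varphi_r=r^{-n}\varphi(\cdot/r)$.

Starting from a tolerance $\delta>0$, we shall choose in this order a kernel $\rho$ and numbers $\lambda,r,R,\alpha,\Lambda,\eps$. Constants $C$ are independent of all of these. Constants $C'$ may depend on those already fixed.

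\section{Curvature and energy conditions for Lipschitz metrics}\label{sec:prel}

In a chart, the Ricci tensor of a locally Lipschitz metric $g$ is a sum of terms
\begin{equation}\label{form}
\pa\big(f(g)\,\pa g\big)\qquad\text{and}\qquad f(g)\,\pa g\,\pa g
\end{equation}
with smooth $f$. It thus lies in $W^{-1,\infty}_\loc$ and can be multiplied by Lipschitz functions.

\begin{definition}
Let $S$ be a continuous symmetric $2$-tensor. We write $\Ric[g]\ge S$ on $\C$ if $\Ric[g](X,X)-S(X,X)$ is a non-negative distribution for every local Lipschitz vector field $X$ with values in $\C_g$. For $S=0$, the two versions are the distributional null and strong energy conditions.
\end{definition}

For smooth $g$ these are the usual pointwise conditions. In the causal version it suffices to test with smooth timelike fields, as in \cite{CGHKS}, since these approximate Lipschitz causal fields uniformly and in $W^{1,2}_\loc$.

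Let $k$ be a symmetric Lipschitz tensor on $\R^n$. For small $\eps$, the map $e=(1+\eps\eta^{-1}k)^{-1/2}$ is a pointwise isometry from $\eta$ to $\eta+\eps k$. Taylor expansion of the coefficients in \eqref{form} gives
\begin{equation}\label{exp}
\Rc_\eps(k):=\eps^{-2}\Ric[\eta+\eps k](e\,\cdot,e\,\cdot)=\eps^{-1}Lk+Q(k,k)+\eps\,\Rc'_\eps(k).
\end{equation}
Here $L$ is the linearized Ricci operator,
\[
2(Lk)_{\mu\nu}=\pa^\beta\pa_\mu k_{\beta\nu}+\pa^\beta\pa_\nu k_{\beta\mu}-\Box k_{\mu\nu}-\pa_\mu\pa_\nu k^\beta{}_\beta,
\]
and $k\mapsto\wt{Lk}$ is formally self-adjoint. The symmetric bilinear map $Q$ is a linear combination of $\eta$-contractions of $k\,\pa^2k$ and $\pa k\,\pa k$. We write it as $Q(k,k)=\pa(k\,\pa k)+q(\pa k)$, with $q$ a tensor-valued quadratic form. The remainder $\Rc'_\eps$ has the form \eqref{form}, with coefficients smooth in $(\eps,k)$.

We recall the kernel of the symbol $L(\xi)$, $\xi\ne0$. It consists of
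\begin{equation}\label{ker}
\xi\odot a\quad\text{if $\xi$ is not null},\qquad\qquad \xi\odot a+Z\quad\text{if $\xi$ is null},
\end{equation}
where $a$ is any covector and $Z$ is \emph{transverse traceless}: $Z_{0\mu}=0$, $Z^\mu{}_\mu=0$, $Z_{\mu\nu}\xi^\nu=0$.

\begin{lemma}\label{lem:Q}
Let $k$ be smooth with $Lk=0$, and let $Y$ be a smooth vector field. Then
\begin{itemize}
\item[(i)] $\pa^\mu\wt Q(k,k)_{\mu\nu}=0$;
\item[(ii)] $Q(k+\pounds_Y\eta,k+\pounds_Y\eta)=Q(k,k)-L(\pounds_Yk+\frac12\pounds_Y^2\eta)$.
\end{itemize}
Moreover,
\begin{itemize}
\item[(iii)] $q(\xi\otimes P)(X,X)\le0$ for all $\xi\ne0$, all $P\in\ker L(\xi)$ and all vectors $X$.
\end{itemize}
\end{lemma}

\begin{proof}
If $Lk=0$, then $\Ric[\eta+\eps k]=\eps^2Q(k,k)+O(\eps^3)$. So (i) is the contracted Bianchi identity at order $\eps^2$, and (ii) follows by pulling back with the flow of $\eps Y$.

For $k=P\cos(\xi_\mu x^\mu)$, the mean of $Q(k,k)$ is $\frac12q(\xi\otimes P)$. By (ii) and \eqref{ker}, this mean vanishes for non-null $\xi$, and for null $\xi$ we may take $P=Z$. Then $\eta+\eps k$ is a plane wave in Rosen form. If $\gamma$ is its transverse metric and primes are derivatives in the phase, its Ricci tensor is $\big(-\frac12(\tr\gamma^{-1}\gamma')'-\frac14\tr(\gamma^{-1}\gamma')^2\big)\xi\otimes\xi$. Hence $q(\xi\otimes Z)=-\frac14|Z|^2\xi\otimes\xi$.
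\end{proof}

\begin{lemma}\label{lem:tartar}
Let $k_j$ be uniformly Lipschitz and tend to zero locally uniformly. Suppose that, for each null $X$, $Lk_j(X,X)$ is the sum of a locally bounded sequence of measures and a sequence tending to zero in $W^{-1,\infty}_\loc$. Then for every vector $X$ and every test function $\psi\ge0$,
\[
\limsup_j\ \langle Q(k_j,k_j)(X,X),\psi\rangle\le0 .
\]
\end{lemma}

\begin{proof}
A sequence that is locally bounded both in measures and in $W^{-1,\infty}$ is precompact in $H^{-1}_\loc$ \cite{Mur}. The values on null vectors determine the trace-free part of a tensor, so $(Lk_j)^\circ\to0$ in $H^{-1}_\loc$. Let $s_j$ be the $\eta$-trace of $Lk_j$. The linearized Bianchi identity reads $(\frac12-\frac1n)\,ds_j=\dv(Lk_j)^\circ$. Thus $s_j$ and $ds_j$ both tend to zero in $H^{-2}_\loc$, and so $Lk_j\to0$ in $H^{-1}_\loc$.

Tartar's theorem \cite{Tar} states the following. Suppose $U_j\rightharpoonup0$ in $L^2_\loc$, and a first-order operator with constant coefficients maps $(U_j)$ to a precompact sequence in $H^{-1}_\loc$. Then $\limsup\int\psi\,q_0(U_j)\le0$ for every quadratic form $q_0$ that is non-positive on the kernel of the symbol at each $\xi\neq0$. We apply it to $U_j=\pa k_j$, which is curl-free and controlled by $Lk_j$. The kernels consist of the tensors $\xi\otimes P$ of Lemma \ref{lem:Q}(iii). Finally, $\pa(k_j\pa k_j)\to0$ in distributions.
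\end{proof}

\section{Averaging the metric}\label{sec:av}

Let $K$ be compact, and let $g$ be locally Lipschitz with $\Ric[g]\ge S$ on $\C$ near $K$. Choose compactly supported smooth vector fields $V_1,\dots,V_N$ that span the tangent spaces near $K$. For $y\in\R^N$, let $\Phi_y$ be the time-one flow of $\sum y_iV_i$.

Fix $\delta>0$. We choose an even $\rho\in C_c^\infty(\R^N)$, supported in the unit ball, with $\rho\ge0$, $\int\rho=1$ and
\begin{equation}\label{kernel}
|\zeta|\,|\nabla\hat\rho(\zeta)|\le\delta\qquad\text{for all }\zeta\in\R^N .
\end{equation}
To obtain it, take any even mollifier $\rho_0$ and put $\rho=J^{-1}\sum_{i=1}^J2^{iN}\rho_0(2^i\cdot)$. The left-hand side of \eqref{kernel} is then at most $J^{-1}\sum_i2^{-i}|\zeta||\nabla\hat\rho_0(2^{-i}\zeta)|\le C/J$. Define
\begin{equation}
\bar g_\eps=\int\Phi_{\eps y}^*g\ \rho(y)\,dy .
\end{equation}
Near $K$ these metrics are smooth (Appendix \ref{app:av}), with Lipschitz bounds independent of $\rho$. They converge to $g$ uniformly, in $W^{1,p}$ for $p<\infty$, and smoothly wherever $g$ is smooth.

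We study $\bar g_\eps$ at scale $\eps$. For each $p\in K$ take a chart centred at $p$ in which $g(p)=\eta$, obtained from a finite atlas by affine maps of uniformly bounded distortion. In this chart write
\[
g(\eps x)=\eta+\eps h^\eps(x),\qquad \bar g_\eps(\eps x)=\eta+\eps\bar h^\eps(x),\qquad T^\eps=\Rc_\eps(\bar h^\eps).
\]
Thus $T^\eps(x)$ is the Ricci tensor of $\bar g_\eps$ at $\eps x$, read in the frame $e$. Put
\[
Vy=\sum y_iV_i(0),\qquad By=\sum y_i\,(\pounds_{V_i}\eta)(0).
\]
There is a constant $A$, independent of $p$, $\delta$ and $\eps$, such that $h^\eps$ is $A$-Lipschitz and
\begin{equation}\label{VB}
A^{-1}|\xi|\le|V^T\xi|\le A|\xi|,\qquad |B|\le A .
\end{equation}
All estimates below are uniform over the pairs $(V,B)$ satisfying \eqref{VB}. We suppress them from the notation, and in compactness arguments we tacitly pass to a subsequence along which they converge.

For a Lipschitz tensor $h$ on $\R^n$, set $h_y=h(\cdot+Vy)+By$ and $\bar h=\int h_y\,\rho\,dy$. The \emph{error tensor} of $h$ is
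\begin{equation}\label{F}
\F[h]=Q(\bar h,\bar h)-\int Q(h_y,h_y)\,\rho\,dy=-\int Q(h_y-\bar h,h_y-\bar h)\,\rho\,dy .
\end{equation}
The push-forward $\psi_V=V_*\rho$ is a non-negative even test function, and
\begin{equation}\label{F2}
\F[h]=Q(\bar h,\bar h)-2\int Q\big(By,h(\cdot+Vy)\big)\rho\,dy-Q(h,h)*\psi_V .
\end{equation}
The map $\F$ commutes with translations and is unchanged if a constant is added to $h$. For $A$-Lipschitz $h$, the tensor $\F[h]$ is smooth and each of its derivatives is bounded by some $C'$. The first two terms of \eqref{F2} involve only convolutions of $h$ with test functions, so they are continuous under locally uniform convergence. For tensors with bounded Lipschitz constants, \eqref{F2} and the Poincar\'e inequality give
\begin{equation}\label{Fcont}
|\F[h](0)-\F[h'](0)|\le C'\|\pa h-\pa h'\|_{L^2(B_A)} .
\end{equation}

Let $\Hh$ be the set of $A$-Lipschitz symmetric tensors on $\R^n$, modulo constants, such that $Lh(X,X)\ge0$ for all null $X$. It is compact under locally uniform convergence.

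\begin{proposition}\label{prop:blow}
Let $\eps_j\to0$ and $p_j\in K$. After passing to a subsequence, there is $h\in\Hh$ such that
\[
T^{\eps_j}(X,X)\ge S_{p_j}(X,X)+\F[h](X,X)-o(1)
\]
uniformly for $X\in\X$ and $x$ in bounded sets.
\end{proposition}

\begin{proof}
Write $\Phi_{\eps y}^*g(\eps x)=\eta+\eps h_y^\eps(x)$. Lemma \ref{lem:app} gives
\[
T^\eps=\int\Rc_\eps(h^\eps_y)\,\rho\,dy+\F[h^\eps]+O(\eps).
\]
Each $\Phi_{\eps y}^*g$ satisfies the Ricci bound with $\Phi_{\eps y}^*S$ in place of $S$. We test this bound with the Lipschitz field $eX$. It follows that the integral, evaluated on $(X,X)$, is at least $S_p(X,X)-o(1)$.

Pass to a subsequence along which $h^{\eps_j}\to h$ and $\F[h^{\eps_j}]$ converges, both locally uniformly. By \eqref{exp}, for null $X$ the distribution $Lh^{\eps_j}(X,X)$ is a non-negative measure up to an error $O(\eps_j)$ in $W^{-1,\infty}_\loc$. These measures are bounded in $W^{-1,\infty}_\loc$, so they have locally bounded mass. Hence $h\in\Hh$, and Lemma \ref{lem:tartar} applies to $k_j=h^{\eps_j}-h$. Since $Q(h,k_j)\to0$ in distributions, \eqref{F2} yields $\lim\F[h^{\eps_j}](X,X)\ge\F[h](X,X)$.
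\end{proof}

The same argument allows us to replace $h$ by a smooth tensor.

\begin{lemma}\label{lem:smooth}
There is $\lambda>0$ such that $\F[h](X,X)\ge\F[h*\varphi_\lambda](X,X)-\delta$ for all $h\in\Hh$ and $X\in\X$.
\end{lemma}

\begin{proof}
Otherwise the inequality fails at $x=0$ for some $h_j$, $\lambda_j\to0$ and $X_j\to X$. Put $h_j'=h_j*\varphi_{\lambda_j}$. We may assume that $h_j$ and $h_j'$ have the same locally uniform limit. By \eqref{F2} it suffices to show that
\[
\limsup_j\ \big\langle \big(Q(h_j,h_j)-Q(h_j',h_j')\big)(X,X),\psi_V\big\rangle\le0 .
\]
As $Q(h_j,h_j)$ is bounded in $W^{-1,\infty}_\loc$, we may replace it by $Q(h_j,h_j)*\varphi_{\lambda_j}$. Now
\[
Q(h_j,h_j)*\varphi_{\lambda_j}-Q(h_j',h_j')=\int Q(k_{j,z},k_{j,z})\,\varphi(z)\,dz,\qquad k_{j,z}=h_j(\cdot-\lambda_jz)-h_j' .
\]
Lemma \ref{lem:tartar} applies to $k_{j,z}$ for each $z$, and Fatou's lemma concludes the proof.
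\end{proof}

We fix this $\lambda$ and put $\Hh_\lambda=\{h*\varphi_\lambda:h\in\Hh\}\subset\Hh$. This set is invariant under translations and spatial rotations. It is compact in $C^\infty_\loc$, and $\F$ is continuous on it.

\section{Positive solutions of the linearized vacuum equations}\label{sec:pos}

We want to add to $\F[h]$ a tensor $Lc$ that makes it almost non-negative on $\X$. The possible obstructions are the following measures.

\begin{definition}
A \emph{test measure} on a ball $B$ is a finite positive measure $\nu$ on $\overline B\times\X$ such that $\int Lc(X,X)\,d\nu=0$ for all symmetric $c\in C_c^\infty(B)$. Its total mass is denoted by $|\nu|$.
\end{definition}

For $X\in\X$ put
\[
s(X)=X^\flat\otimes X^\flat-\frac{\eta(X,X)}{n-2}\,\eta .
\]
Then $T(X,X)=\wt T\cdot s(X)$ for every symmetric $T$, and $\tr s(X)=2$. For null $X$ the form $s(X)$ is positive semidefinite of rank one. For timelike $X$, in its rest frame, it is a positive multiple of $\mathrm{diag}(n-3,1,\dots,1)$. It is then positive semidefinite of rank at least two.

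Given a test measure, let $\sigma$ be the tensor-valued measure on $\overline B$ obtained by integrating $s(X)$ over $\X$. It is positive semidefinite, and $L\sigma=0$ in $B$ by self-adjointness. The Euclidean inverse metric is $\eta^{-1}+2\pa_0\otimes\pa_0$. So the Euclidean double trace of the linearized Riemann tensor of $\sigma$ equals $(L\sigma)^\mu{}_\mu+4(L\sigma)_{00}$, and therefore
\begin{equation}\label{scalar}
\Delta\tr\sigma=\sum_{\mu,\nu}\pa_\mu\pa_\nu\sigma_{\mu\nu}.
\end{equation}
For a positive semidefinite matrix, let
\[
D(\sigma)=(\tr\sigma)^2-|\sigma|^2 .
\]
This is non-negative, and it vanishes exactly when the rank is at most one.

The measure $\sigma$ need not be square integrable. For instance, the Dirac term $\delta(u)\,du^2$ on a null hyperplane $\{u=0\}$ arises from a test measure. The next lemma shows that the failure is always confined to a Hessian.

\begin{lemma}\label{lem:L2}
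Let $\sigma$ be a positive semidefinite measure on $B_{2R}$ satisfying \eqref{scalar}, and let $m=\tr\sigma(B_{2R})$. Then $\sigma=\pa^2f+\tau$ on $B_R$, where
\[
\int_{B_R}\big(|\tau|^2+R^{-2}|\pa f|^2\big)\le CR^{-n}m^2 .
\]
If $\sigma$ is a bounded function, then also $\int_{B_R}D(\sigma)\le CR^{-n}m^2$.
\end{lemma}

\begin{proof}
By scaling let $R=1$. By mollification and lower semicontinuity we may assume that $\sigma$ is smooth on $\overline B_{7/4}$.

Fix $x_0\in\overline B_{3/2}$ and put $t=|x-x_0|$. Let $w$ be a function of $t$ with $w'=t^{3-n}$. Then $w\in W^{2,1}_\loc$, $\Delta w=2t^{2-n}$ and $\pa^2w\le t^{2-n}I$. Consequently
\[
(\tr\sigma)\,\Delta w-\sigma:\pa^2w\ge t^{2-n}\tr\sigma .
\]
We test \eqref{scalar} with $w$ times a cut-off that equals $1$ for $t\le1/8$ and vanishes for $t\ge1/4$. This gives $\int_{B_{3/2}}|x-x_0|^{2-n}\tr\sigma\le Cm$.

Let $f$ be the Newtonian potential with $\Delta f=\mathbf 1_{B_{3/2}}\tr\sigma$. We have just shown that $|f|\le Cm$ on $B_{3/2}$. Hence $\int|\pa f|^2=-\int f\Delta f\le Cm^2$. On $B_{3/2}$, the tensor $\tau=\sigma-\pa^2f$ satisfies $\tr\tau=0$ and $\sum\pa_\mu\pa_\nu\tau_{\mu\nu}=0$, and
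\[
D(\sigma)+|\tau|^2=(\Delta f)^2-|\pa^2f|^2-2\,\pa^2f:\tau .
\]
Choose $0\le\chi\in C_c^\infty(B_{3/2})$, equal to $1$ on $B_1$, with $|\pa\chi|+|\pa^2\chi|\le C\sqrt\chi$. Integrating by parts twice, and using $\int\pa^2(\chi f):\tau=0$, we get
\begin{gather*}
\Big|\int\chi\big((\Delta f)^2-|\pa^2f|^2\big)\Big|\le C\int|\pa^2\chi|\,|\pa f|^2\le Cm^2,\\
\Big|\int\chi\,\pa^2f:\tau\Big|=\Big|\int(2\,\pa\chi\otimes\pa f+f\,\pa^2\chi):\tau\Big|\le Cm\Big(\int\chi|\tau|^2\Big)^{1/2}.
\end{gather*}
Since $D(\sigma)\ge0$, absorbing the last factor gives $\int\chi\,(D(\sigma)+|\tau|^2)\le Cm^2$.
\end{proof}

\section{Mean values of the error}\label{sec:mean}

We next show that $\F$ has the right sign on average. We use the language of stationary fields, which is recalled in Appendix \ref{app:stat}.

\begin{lemma}\label{lem:mean}
For all sufficiently large $r$, the following hold for every $h\in\Hh_\lambda$.
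\begin{itemize}
\item[(i)] If $X\in\X$ is null, the mean of $\F[h](X,X)$ over any ball of radius $r$ in any hyperplane parallel to $X^\perp$ is at least $-\delta$.
\item[(ii)] If $Lh=0$, then $(\F[h]*\varphi_r)(X,X)\ge-\delta$ for all $X\in\X$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that one of the claims fails along a sequence $r_j\to\infty$. In case (i) we rotate so that $X$ is fixed, and in case (ii) we pass to a limit $X$. Appendix \ref{app:stat} gives a probability measure $\Pp$ on $\Hh_\lambda$ with $\E\,\F(X,X)\le-\delta$ at the origin. In case (i) it is invariant under $X^\perp$. In case (ii) it is invariant under $\R^n$ and carried by $\{Lh=0\}$. By \eqref{F} we reach a contradiction once we show that
\begin{equation}\label{goal}
\E\,Q(k,k)(X,X)\le0\qquad\text{for }k=h_y-\bar h .
\end{equation}
This field is stationary and bounded together with all its derivatives. In case (ii) the left-hand side is $\E\,q(\pa k)(X,X)$. So \eqref{goal} follows from the spectral representation and Lemma \ref{lem:Q}(iii).

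In case (i), take linear coordinates with $\eta=2\,du\,dv+\sum(dz^A)^2$ and $X=\pa_v$. We call $\pa_v$ and $\pa_A$ tangential. For any smooth symmetric $k$, put
\begin{gather*}
a=\tfrac12k_{vv},\qquad \kappa=-\pa_ua,\qquad \zeta_A=\tfrac12(\pa_vk_{uA}-\pa_Ak_{uv}-\pa_uk_{vA}),\\
\Theta_{AB}=\tfrac12(\pa_vk_{AB}-\pa_Ak_{vB}-\pa_Bk_{vA}),\qquad\theta=\Theta_{AA}.
\end{gather*}
The formula for $L$ gives
\begin{equation}\label{constr}
Lk(X,X)=-\pa_v\theta-\Delta_za,\qquad Lk(X,\pa_A)=\pa_v\zeta_A+\pa_B\Theta_{AB}-\pa_A(\kappa+\theta).
\end{equation}
Apply the first identity to $h$ itself. It shows that the non-negative continuous function $Lh(X,X)$ is a tangential divergence of a stationary field. It therefore has expectation zero at each point, and vanishes identically almost surely. Then $X$ minimizes $Lh$ on the null cone, whose tangent space at $X$ is $X^\perp$. So $Lh(X,\cdot)=0$ on $X^\perp$. Consequently both expressions in \eqref{constr} vanish for $k=h_y-\bar h$.

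Let $Y$ be the null field of $\eta+\eps k$ that is dual to $du+(\eps a+O(\eps^2))\,dv$. Both $Y$ and $eX$ are null, so their difference lies in $X^\perp$ to first order. Hence $Q(k,k)(X,X)$ is the coefficient of $\eps^2$ in
\[
\Ric(Y,Y)=\dv W+(\dv Y)^2-\nabla_\mu Y^\nu\nabla_\nu Y^\mu,\qquad W=\nabla_YY-(\dv Y)Y .
\]
Up to $O(\eps^2)$, we have
\[
\nabla_vY^v=\eps\kappa,\quad\nabla_vY^A=-\eps\,\pa_Aa,\quad\nabla_AY^v=\eps\zeta_A,\quad\nabla_AY^B=\eps\Theta_{AB},\quad\nabla_\mu Y^u=0 .
\]
Thus $W=\eps W_1+O(\eps^2)$ with $W_1=-\theta\,\pa_v-(\pa_Aa)\,\pa_A$. Since $W$ is orthogonal to $Y$, we also have $W^u=\eps^2a\theta+O(\eps^3)$. The volume form contributes $\frac12\eps^2W_1(k^\mu{}_\mu)$ to $\dv W$. This is a tangential divergence, because $\pa_\mu W_1^\mu=Lk(X,X)=0$. Modulo tangential divergences of stationary fields, we obtain
\[
Q(k,k)(X,X)=\pa_u(a\theta)-\mathcal N,\qquad \mathcal N=|\Theta|^2-\theta^2-2\kappa\theta-2\zeta_A\pa_Aa .
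\]

We use the spectral representation on a hyperplane $\{u=\text{const}\}$. Let $(\xi_v,\xi)$ be the frequency, and denote amplitudes by hats. By \eqref{constr},
\[
i\xi_v\hat\theta=|\xi|^2\hat a,\qquad \xi_v\hat\zeta+\hat\Theta\xi=(\hat\kappa+\hat\theta)\,\xi .
\]
If $\xi\ne0$, put $\omega=\xi/|\xi|$. Then $\operatorname{Re}(\hat a\hat\theta^*)=0$, and the amplitude of $\pa_Aa$ is $-\xi_v\hat\theta\xi_A/|\xi|^2$. The term $-2\zeta_A\pa_Aa$ therefore contributes $2\operatorname{Re}\hat\theta\,(\hat\kappa+\hat\theta-\hat\Theta(\omega,\omega))^*$. In total, $\mathcal N$ contributes
\[
|\hat\Theta|^2+|\hat\theta|^2-2\operatorname{Re}\hat\theta\,\hat\Theta(\omega,\omega)^*=|\hat\Theta-\hat\theta\,\omega\otimes\omega|^2\ge0 .
\]
If $\xi=0$, the amplitude of $\pa_Aa$ vanishes. So does $\hat\theta$: for $\xi_v\ne0$ by the first constraint, and for $\xi_v=0$ because $\theta$ is a tangential derivative of a stationary field. In this case $\mathcal N$ contributes $|\hat\Theta|^2$. Hence $\E\,\mathcal N\ge0$ and $\E(a\theta)=0$ for every $u$, which proves \eqref{goal}.
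\end{proof}

We fix such an $r$. Part (i) disposes of the test measures that involve a single null direction.

\begin{proposition}\label{prop:plane}
For all sufficiently large $R$, all $h\in\Hh_\lambda$, and all test measures $\nu$ on $B_{2R}$ carried by a single null $X\in\X$,
\begin{equation}\label{local}
\int\varphi(x/R)\,\F[h](X,X)\,d\nu\ge-C\delta\,|\nu| .
\end{equation}
\end{proposition}

\begin{proof}
Here $\sigma=m\,X^\flat\otimes X^\flat$ for a positive measure $m$. Equation \eqref{scalar} says that $m$ is harmonic along the hyperplanes parallel to $X^\perp$. Let $w$ be a smooth radial probability density on $X^\perp$, obtained by rescaling a fixed one to radius $R/2$. By the mean value property, the left-hand side of \eqref{local} equals
\[
\int\Big(\int_{X^\perp}\varphi\Big(\frac{x+z}R\Big)\,w(z)\,\F[h](X,X)(x+z)\,dz\Big)\,dm(x).
\]
The weight in the inner integral is non-negative and has mass at most $C$. Averaging it over balls of radius $r$ changes it by at most $Cr/R$ in $L^1$. By Lemma \ref{lem:mean}(i), the inner integral is thus at least $-C\delta-C'/R$.
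\end{proof}

\section{The error in vacuum regions}\label{sec:vac}

When $Lh=0$, the error could resonate with a gravitational wave contained in $\sigma$. We first show that the interaction of two waves produces no such resonance. In this section $\Pp$ is invariant under all translations.

\begin{lemma}\label{lem:cubic}
Let $\tau$ be a square integrable stationary field with $L\tau=0$ and vanishing invariant part. Let $b$ be a bounded stationary field with $Lb=0$, whose spectrum is compact and does not contain $0$. Then
\[
\E\big[\tau\cdot\wt Q(b,b)\big]=0 .
\]
\end{lemma}

\begin{proof}
In this proof, constants may depend on $b$ and on the spectrum of $\tau$.

\emph{Reduction to transverse traceless waves.} By approximation in $L^2$, we may assume that the spectrum of $\tau$ is also compact and avoids $0$. By \eqref{ker}, $\tau$ is the sum of a field $\pounds_Y\eta$ with $Y$ square integrable, and a transverse traceless field with spectrum on the light cone. The first summand contributes nothing, by Lemma \ref{lem:Q}(i). We drop it.

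Write $\xi=(\xi_0,\vec\xi\,)$. For $\vec\xi\ne0$, let $\Pi(\xi)$ be the orthogonal projection onto the spatial trace-free tensors that annihilate $\vec\xi$. It kills every $\xi\odot a$. Multiply $\Pi$ by an even cut-off that is supported in $\{\vec\xi\ne0\}$ and equals $1$ on the null part of the spectrum of $b$. Let $b'$ be the image of $b$ under this multiplier. By \eqref{ker}, $b'$ is transverse traceless with spectrum on the light cone, and $b-b'=\pounds_Y\eta$. Here $Y$ is obtained from $b-b'$ by a smooth left inverse of $a\mapsto\xi\odot a$. All these multipliers are smooth near the spectrum of $b$, so $b'$ and $Y$ are bounded with all their derivatives. Since $L\tau=0$, Lemma \ref{lem:Q}(ii) allows us to replace $b$ by $b'$.

\emph{Decomposition into caps.} Let $w\in C_c^\infty(\R^{n-1})$ have integer translates that sum to $1$. Let $\beta\in C_c^\infty(\R\setminus\{0\})$ be even, with $\beta(\xi_0)=1$ on the spectrum of $b$. For small $d>0$ and $\omega\in d\,\mathbb Z^{n-1}$, let $b_\omega$ be the image of $b$ under the multiplier
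\begin{equation}\label{cap}
\beta(\xi_0)\,w\Big(\frac{\vec\xi/\xi_0-\omega}{d}\Big).
\end{equation}
Let $\Gamma_\omega$ be the cone of $\xi$ for which the argument of $w$ lies in the support of $w$. Let $\tau_\omega$ be the spectral projection of $\tau$ onto $\Gamma_\omega$. These cones have bounded overlap, so
\[
\sum\|b_\omega\|_2^2\le C\|b\|_2^2,\qquad\sum\|\tau_\omega\|_2^2\le C\|\tau\|_2^2 .
\]

The spectrum of $Q(b_\omega,b_{\omega'})$ consists of sums $\xi+\xi'$ of null covectors $\xi\in\Gamma_\omega$ and $\xi'\in\Gamma_{\omega'}$. Such a sum is null only if $\xi$ and $\xi'$ are parallel. If it is also non-zero, it then lies in $\Gamma_\omega\cap\Gamma_{\omega'}$. Hence
\[
\E\big[\tau\cdot\wt Q(b,b)\big]=\sum_{\omega\sim\omega'}\E\big[\tau_\omega\cdot\wt Q(b_\omega,b_{\omega'})\big],
\]
where $\omega\sim\omega'$ means that the two cones meet.

\emph{Gain on each cap.} Fix a non-zero term and let $\ell$ be the covector $(1,\omega)$. Then $\ell\cdot\ell=O(d)$. Let $f$ be one of $\tau_\omega,b_\omega,b_{\omega'}$, or a derivative of one of them. We claim that the fields
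\begin{equation}\label{gain}
(\pa_\mu-\ell_\mu\pa_0)f,\qquad \ell^\mu f_{\mu\nu},\qquad\ell^\mu\pa_\mu f
\end{equation}
are $O(d)$ in $L^2$, relative to the $L^2$ norm of the undifferentiated field. This holds because $\xi/\xi_0-\ell=O(d)$ and $\xi^\mu\hat f_{\mu\nu}=0$ on the spectrum.

For $b_{\omega'}$ and its derivatives, the fields \eqref{gain} are also $O(d)$ in $L^\infty$, while $f$ itself is $O(1)$. Indeed, the multiplier \eqref{cap} is a fixed test function of the linear variables $\xi_0$ and $(\vec\xi-\xi_0\omega)/d$. The $L^1$ norm of a convolution kernel is invariant under linear changes of the frequency variables. Passing to \eqref{gain} multiplies the symbol by $d$ times a function that is uniformly smooth in these variables.

Now $\tau_\omega\cdot\wt Q(b_\omega,b_{\omega'})$ is a sum of complete $\eta$-contractions, each containing two derivatives. Replace one derivative $\pa_\mu$ by $\ell_\mu\pa_0$, at the cost of an error of the first type in \eqref{gain}. The factor $\ell_\mu$ is then contracted either with a tensor index or with the other derivative. This produces a factor of the second or third type. Therefore
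\[
\big|\E[\tau\cdot\wt Q(b,b)]\big|\le Cd\sum_\omega\|\tau_\omega\|_2\|b_\omega\|_2\le Cd\,\|\tau\|_2\|b\|_2 .
\]
Letting $d\to0$ proves the lemma.
\end{proof}

A wave does resonate with the affine part of $h$, which shifts its frequency. This is the only place where \eqref{kernel} is needed.

\begin{lemma}\label{lem:res}
Let $\Pp$ be carried by $\{h\in\Hh_\lambda:Lh=0\}$, and let $\tau$ be as in Lemma \ref{lem:cubic}. Then
\[
\big|\E\big[\tau\cdot\wt\F[h]\big]\big|\le C\delta\,\|\tau\|_2 .
\]
\end{lemma}

\begin{proof}
Let $U$ be the invariant part of $\pa h$, so that $|U|\le C$. Take a radial Schwartz function $\phi$ with $\hat\phi\in C_c^\infty$ equal to $1$ near $0$. Put $\phi_t=t^{-n}\phi(\cdot/t)$ and $b=h*(\phi_t-\phi_{1/t})$. Then $b$ is as in Lemma \ref{lem:cubic} and $|\pa b|\le C$. Moreover $U+\pa b\to\pa h$ in $L^2(\Pp)$ as $t\to0$. By \eqref{Fcont}, it suffices to prove the estimate with $Ux+b(x)$ in place of $h$.

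Put $M=UV+B$ and $b^y=b(\cdot+Vy)-b*\psi_V$. Since $\rho$ is even, \eqref{F} becomes
\[
\F[Ux+b]=-\int Q(b^y,b^y)\,\rho\,dy-2\int Q\big(My,b(\cdot+Vy)\big)\,\rho\,dy .
\]
The first integral contributes nothing, by Lemma \ref{lem:cubic}. In the second, $My$ is constant in $x$, so the integrand is a contraction of $My$ with $\pa^2b(\cdot+Vy)$. The integral is thus a Fourier multiplier applied to $b$, with bounded invariant coefficients. By \eqref{kernel} and \eqref{VB}, its symbol is bounded by
\[
C|\xi|^2\,|\nabla\hat\rho(V^T\xi)|\le C\delta\,|\xi| .
\]
The $L^2$ norm of the second integral is therefore at most $C\delta\|\pa b\|_2\le C\delta$.
\end{proof}

\begin{proposition}\label{prop:vac}
For all sufficiently large $R$, inequality \eqref{local} holds for every $h\in\Hh_\lambda$ with $Lh=0$ and every test measure $\nu$ on $B_{2R}$.
\end{proposition}

\begin{proof}
Take $R_j\to\infty$, tensors $h_j$ with $Lh_j=0$, and test measures with $|\nu_j|=R_j^n$. Write $w_j=\varphi_{R_j}$. It suffices to show that, along a subsequence,
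\[
\liminf_j\int w_j\,\wt\F[h_j]\cdot d\sigma_j\ge-C\delta .
\]
By Lemma \ref{lem:mean}(ii), the part $\wt\F*\varphi_r$ contributes at least $-C\delta$. It remains to treat
\[
G[h]=\wt\F[h]-\wt\F[h]*\varphi_r .
\]
By Lemma \ref{lem:L2}, $\sigma_j=\pa^2f_j+\tau_j$ on $B_{R_j}$, where
\[
\int w_j|\tau_j|^2\le C,\qquad \int_{B_{R_j}}|\pa f_j|\le CR_j^{n+1},\qquad |\pa^2f_j|(B_{R_j})\le CR_j^n .
\]
Since Hessians are annihilated by $L$, we have $L\tau_j=0$.

By Lemma \ref{lem:Q}(i) and \eqref{F}, $G[h_j]$ is divergence-free. Hence
\[
\int w_j\,G\cdot\pa^2f_j=-\int G^{\mu\nu}\,\pa_\mu w_j\,\pa_\nu f_j .
\]
Being a bounded field minus its mollification, $G$ is a sum of first derivatives of fields bounded by $C'$. One more integration by parts bounds this integral by $C'/R_j$.

Let $\Pp$ be a limit of the laws of $h_j(\cdot+x)$, with $x$ distributed according to $w_j$. Along a subsequence, the limit
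\[
\mathcal L(F)=\lim_j\int w_j(x)\,\tau_j(x)\cdot F\big(h_j(\cdot+x)\big)\,dx
\]
exists for every continuous tensor-valued function $F$ on $\Hh_\lambda$. By the Cauchy--Schwarz inequality, $|\mathcal L(F)|\le C\|F\|_{L^2(\Pp)}$. So $\mathcal L(F)=\E[\tau\cdot F]$ for a stationary field $\tau$ with $\|\tau\|_2\le C$.

Let $c$ be the convolution of a continuous stationary field with a test function. Then $\mathcal L(\wt{Lc})=0$, because $L\tau_j=0$ and the terms in which a derivative falls on $w_j$ are $O(1/R_j)$. Thus $L\tau=0$. Finally,
\[
\mathcal L(G)=\E\big[(\tau-\tau*\varphi_r)\cdot\wt\F\big],
\]
and $\tau-\tau*\varphi_r$ has vanishing invariant part. Lemma \ref{lem:res} gives $|\mathcal L(G)|\le C\delta$.
\end{proof}

\section{Construction of the smooth metrics}\label{sec:main}

Fix $R$ so large that Propositions \ref{prop:plane} and \ref{prop:vac} both apply. Their conclusions are stable under perturbation.

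\begin{lemma}\label{lem:stable}
There is $\alpha>0$ such that \eqref{local} holds, with a larger $C$, for all $h\in\Hh_\lambda$ and all test measures on $B_{2R}$ satisfying one of the conditions
\[
\text{(a)}\ \ \int_{B_{1/\alpha}}|(Lh)^\circ|\le\alpha,\qquad\qquad\text{(b)}\ \ D\big(\sigma(\overline B_{2R})\big)\le\alpha|\nu|^2 .
\]
\end{lemma}

\begin{proof}
Suppose that \eqref{local}, with $C+1$ in place of $C$, fails along a sequence with $\alpha_j\to0$ and $|\nu_j|=1$. Pass to limits $h$ and $\nu$. In case (a), $(Lh)^\circ=0$ on $\R^n$. By the Bianchi identity, $Lh$ is then a constant multiple of $\eta$. It is also the divergence of a bounded field, so $Lh=0$. In case (b), $\int s(X)\,d\nu$ has rank one, so $\nu$ is carried by a single null $X$. Either way we contradict one of the two propositions.
\end{proof}

We call a function $\chi$ a \emph{weight} if $0\le\chi\le1$, its support lies in $B_\Lambda$, and its Lipschitz constant is at most $C_1/\Lambda$. Here $C_1$ depends only on the charts, and is fixed by the partition of unity below.

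\begin{proposition}\label{prop:dual}
There is $\Lambda$ such that
\[
\int\chi\,\F[h](X,X)\,d\nu\ge-C\delta\,|\nu|
\]
for all $h\in\Hh_\lambda$, all weights $\chi$, and all test measures $\nu$ on $B_{4\Lambda}$.
\end{proposition}

\begin{proof}
Take $\Lambda$ much larger than $R$ and $1/\alpha$, and put
\begin{gather*}
m(z)=R^{-n}\nu\big(\overline B_{2R}(z)\times\X\big),\qquad \sigma_R(z)=R^{-n}\sigma\big(\overline B_{2R}(z)\big),\\
I(z)=\int\varphi_R(x-z)\,\F[h](X,X)\,d\nu .
\end{gather*}
Then $\int m\le C|\nu|$ and $|I|\le C'm$. The integral to be estimated differs from $\int\chi I\,dz$ by at most $C'|\nu|/\Lambda$. Let $\mathcal B\subset B_\Lambda$ be the set of centres $z$ at which both (a) and (b) fail. Outside $\mathcal B$, Lemma \ref{lem:stable} gives $I\ge-C\delta m$. It remains to show that $\int_{\mathcal B}m$ is small.

The function $X\mapsto Lh(X,X)$ on the null vectors of $\X$ is a non-negative quadratic polynomial on a sphere. It is therefore bounded by $C$ times its mean, which gives $|(Lh)^\circ|\le C(Lh)^\circ_{00}$. The right-hand side is the divergence of a bounded field. Hence $\int_{B_{2\Lambda}}|(Lh)^\circ|\le C\Lambda^{n-1}$. Since (a) fails on $\mathcal B$, Chebyshev's inequality gives $|\mathcal B|\le C'\Lambda^{n-1}$.

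Since (b) fails on $\mathcal B$, we have $m^2\le\alpha^{-1}D(\sigma_R)$ there. The bounded function $\sigma_R$ is positive semidefinite and solves \eqref{scalar} on $B_{2\Lambda}$. Lemma \ref{lem:L2} at radius $\Lambda$ yields
\[
\int_{\mathcal B}m\le\alpha^{-1/2}|\mathcal B|^{1/2}\Big(\int_{B_\Lambda}D(\sigma_R)\Big)^{1/2}\le C'\Lambda^{-1/2}|\nu| .
\]
The claim follows for large $\Lambda$.
\end{proof}

We fix this $\Lambda$ and return to the metrics $\bar g_\eps$.

\begin{proposition}\label{prop:cell}
There is $C'$ with the following property. For all small $\eps$, all $p\in K$ and all weights $\chi$, there is a symmetric $c\in C_c^\infty(B_{4\Lambda})$ with $\|c\|_{C^2}\le C'$ and
\begin{equation}\label{cell}
\chi\,(T^\eps-S_p)(X,X)+Lc(X,X)\ge-C\delta\qquad\text{on }B_{4\Lambda}\times\X .
\end{equation}
\end{proposition}

\begin{proof}
Otherwise there are $\eps_j\to0$, $p_j$ and $\chi_j$ for which no $c$ with $\|c\|_{C^2}\le j$ works. Pass to a subsequence such that $\chi_j\to\chi$ uniformly and Proposition \ref{prop:blow} holds with limit $h$. Put $h'=h*\varphi_\lambda$, and let $C_2$ be the constant of Proposition \ref{prop:dual}.

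In the space of continuous functions on $\overline B_{4\Lambda}\times\X$, consider the linear subspace of functions $Lc(X,X)$ with $c\in C_c^\infty(B_{4\Lambda})$, and the open convex set
\[
\big\{f:\ f>-\chi\,\F[h'](X,X)-(C_2+1)\delta\big\}.
\]
Suppose they are disjoint. By the Hahn--Banach theorem, a non-zero measure $\nu$ vanishes on the subspace and is non-negative on the convex set. That set is stable under adding positive functions, so $\nu$ is positive and hence a test measure. Moreover $\int\chi\,\F[h'](X,X)\,d\nu\le-(C_2+1)\delta|\nu|$. This contradicts Proposition \ref{prop:dual}.

So some $Lc(X,X)$ lies in the convex set. By Lemma \ref{lem:smooth} and Proposition \ref{prop:blow}, this one tensor $c$ satisfies \eqref{cell} with $C=C_2+3$ for all large $j$, a contradiction.
\end{proof}

We now add up the local corrections. Choose a maximal family of points $p_i\in K$ that are separated by a small fixed multiple of $\Lambda\eps$. Normalizing bump functions around them, we obtain functions $\chi_i$ that sum to $1$ on $K$, and such that $\chi_i$ is a weight in the rescaled chart at $p_i$. The coordinate balls of radius $4\Lambda\eps$ around the $p_i$ overlap at most $C$ times. Let $c_i$ be given by Proposition \ref{prop:cell}, and define
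\begin{equation}
g_\eps=\bar g_\eps+\sum_i\eps^2c_i(\cdot/\eps),
\end{equation}
where the $i$-th term is written in the chart at $p_i$.

The correction is $O(\eps^2)$, its first derivatives are $O(\eps)$, and its second derivatives are $O(1)$. Also $\pa\bar g_\eps=O(1)$ and $\pa^2\bar g_\eps=O(1/\eps)$. Hence
\[
\Ric[g_\eps]=\Ric[\bar g_\eps]+\sum_i(Lc_i)(\cdot/\eps)+O(\eps).
\]
Let $X'\in\C_{g_\eps}$ be a unit vector over $K$. It lies within $O(\eps^2)$ of some $X\in\C_{\bar g_\eps}$, so we may replace $X'$ by $X$ at the cost of $O(\eps)$. In each chart that contributes, $X=eX_i$ with $X_i\in\C_\eta$ and $X_i=X+O(\eps)$. Moreover $\Ric[\bar g_\eps](X,X)=T^\eps(X_i,X_i)$ exactly. Each $X_i$ is a bounded multiple of an element of $\X$. Summing \eqref{cell} over $i$ therefore gives
\[
\Ric[g_\eps](X',X')\ge S(X',X')-C\delta-o(1).
\]
Suppose that $g$ is smooth near a compact set $K'\subset K$. On a neighbourhood of $K'$ we have $\bar g_\eps\to g$ smoothly, so \eqref{cell} holds there with $c_i=0$, and we make that choice. Since $C$ does not depend on $\delta$, we have proved the following.

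\begin{theorem}\label{thm:delta}
Let $g$ be a locally Lipschitz Lorentzian metric on a manifold of dimension $n\ge3$, and let $S$ be a continuous symmetric $2$-tensor. Suppose that $\Ric[g]\ge S$ on $\C$ near a compact set $K$. For every $\delta>0$ there are smooth Lorentzian metrics $g_\eps$, defined near $K$ for small $\eps$, such that
\[
\Ric[g_\eps](X,X)\ge S(X,X)-\delta|X|^2\qquad\text{for all }X\in\C_{g_\eps}\text{ over }K .
\]
As $\eps\to0$ they converge to $g$ uniformly and in $W^{1,p}$ for all $p<\infty$, and their Lipschitz constants are eventually bounded independently of $\delta$. The convergence can be made smooth near any given compact subset of $K$ near which $g$ is smooth.
\end{theorem}

A small conformal change absorbs the remaining error and gives our main result.

\begin{theorem}\label{thm:main}
For a locally Lipschitz Lorentzian metric $g$ on a manifold $M$ of dimension $n\ge3$, the following are equivalent.
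\begin{itemize}
\item[(i)] $g$ satisfies the null (resp.\ strong) energy condition distributionally.
\item[(ii)] Let $O\subset M$ be any relatively compact open set such that some smooth function has timelike gradient on $\overline O$. Then there are smooth Lorentzian metrics $g_j$ near $\overline O$ with
\[
\Ric[g_j](X,X)>0\quad\text{for all non-zero $g_j$-null (resp.\ $g_j$-causal) $X$ over $\overline O$},
\]
which are uniformly Lipschitz and converge to $g$ uniformly and in $W^{1,p}(O)$ for all $p<\infty$.
\end{itemize}
In (ii), the convergence can be made smooth on the open subset of $O$ where $g$ is smooth.
\end{theorem}

\begin{proof}
Assume (i), and let $t$ be the function in (ii). Put $f=-s\,e^{at}$ with $s,a>0$. Then
\[
\Ric[e^{2f}g]=\Ric[g]-(n-2)(\nabla df-df\otimes df)-\big(\Box_gf+(n-2)\,g^{-1}(df,df)\big)g,
\]
and the added terms are bounded functions. On a causal unit vector $X$ they equal
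\[
s\,e^{at}\Big(a^2\big[(n-2)\,dt(X)^2+g^{-1}(dt,dt)\,g(X,X)\big]+O(a)\Big)+O(s^2).
\]
The square bracket is bounded below by a positive constant near $\overline O$. Fix $a$ large. For small $s$ we then have $\Ric[e^{2f}g]\ge c_0s\,|\cdot|^2$ on $\C$, with $c_0>0$. Apply Theorem \ref{thm:delta} to $e^{2f}g$ with $\delta=c_0s/2$. Then let $s\to0$ along a diagonal sequence, exhausting the smooth set by compact subsets.

Conversely, every point has a neighbourhood $O$ as in (ii). If $X$ is a Lipschitz field in $\C_g$, then $X_j=(g^{-1}g_j)^{-1/2}X$ lies in $\C_{g_j}$. It converges to $X$ uniformly and in $W^{1,2}$. By \eqref{form}, the non-negative functions $\Ric[g_j](X_j,X_j)$ converge to $\Ric[g](X,X)$ in distributions.
\end{proof}

If $(M,g)$ is stably causal, for instance globally hyperbolic, it has a smooth temporal function \cite{BeS}. Then (ii) applies to every relatively compact open set. Where the energy condition is strict, the smoothing can also be confined to a thin layer.

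\begin{corollary}\label{cor:local}
Let $g$ satisfy the null (resp.\ strong) energy condition distributionally, and be smooth outside a closed set $\Sigma$. Suppose that $\Ric[g]\ge S$ on $\C$ near $\Sigma$, for some $S$ that is positive on $\C_g\setminus\{0\}$. Then on any relatively compact open set $O$, the metric $g$ is a uniform limit of smooth metrics that satisfy the same energy condition and equal $g$ outside a prescribed neighbourhood of $\Sigma$.
\end{corollary}

\begin{proof}
Let $w$ be a cut-off that equals $1$ near $\Sigma\cap\overline O$. Take it supported in the prescribed neighbourhood, and where the strict bound holds. Apply Theorem \ref{thm:delta} on $\overline O\cap\operatorname{supp}w$ with small $\delta$, and consider $g+w(g_\eps-g)$. Where $w$ passes from $1$ to $0$, the metric $g$ is smooth, the inequality is strict, and the convergence is in $C^2$.
\end{proof}

\section{Application to thin shells}\label{sec:ex}

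Let $(M,g)$ be obtained by matching two smooth spacetimes along a hypersurface $\Sigma$, whose causal character may vary from point to point. The metric is locally Lipschitz \cite[Thm.\ A.4]{MOS}. Its Ricci tensor is the sum of the Ricci tensors of the two sides and a term $R^\Sigma\delta_\Sigma$, which is determined by the jump of the transverse derivatives of $g$ \cite{MS}. A measure is non-negative exactly when its absolutely continuous and singular parts are. So Theorem \ref{thm:main} contains a Lorentzian gluing theorem.

\begin{corollary}\label{cor:glue}
A matched spacetime is a limit of smooth spacetimes satisfying the null (resp.\ strong) energy condition, in the sense of Theorem \ref{thm:main}(ii), if and only if both sides satisfy that condition and $R^\Sigma(X,X)\ge0$ for all null (resp.\ causal) $X$ along $\Sigma$.
\end{corollary}

Consider a null shell with energy density $\mu$, energy flux $j$ and pressure $p$. Its surface tensor, evaluated on a covector $\xi$, is $\mu\,\xi_v^2+2j^A\xi_v\xi_A+p\sum\xi_A^2$. Here $v$ labels the generator and $A$ an orthonormal frame of a cross-section \cite{BI,MOS}. The tensor $R^\Sigma$ is obtained from it by subtracting $p\,g$. For either energy condition, the requirement on the shell is therefore
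\begin{equation}\label{shell}
\mu\ge0,\qquad p\ge0,\qquad \mu p\ge|j|^2 .
\end{equation}

\begin{example}
The generalized cut-and-paste spacetimes of \cite{MOS} in Minkowski space are determined by a jump function $H(v,z)$ with $H_v>0$. They have $\mu=-\Delta_zH/H_v$, $j=\nabla_zH_v/H_v$ and $p=-H_{vv}/H_v$. In the coordinates of \cite[Thm.\ 4.1]{MOS}, the function $u+v$ has timelike gradient along the shell. By \eqref{shell}, the spacetime can be smoothed under the null or the strong energy condition, near every compact piece of the shell, if and only if
\[
H_{vv}\le0,\qquad\Delta_zH\le0,\qquad H_{vv}\,\Delta_zH\ge|\nabla_zH_v|^2 .
\]
This holds for every concave $H$. One such function is $H=2v-\sqrt{1+v^2+|z|^2}$, whose shell has density, flux and pressure.
\end{example}

We finish with an example showing that the weak energy condition behaves differently.

\begin{example}
Let $(\mathcal S,\gamma)$ be a closed $3$-manifold of curvature $-1$. On $(-1,1)\times\mathcal S$ put
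\[
g=-dt^2+(1-|t|)^2\gamma .
\]
This metric is flat for $t\ne0$, and its Einstein tensor is $4\delta(t)\,\gamma$. It satisfies the null, strong and weak energy conditions distributionally.

Suppose that smooth metrics $g_j$ satisfying the weak energy condition converge to $g$ uniformly near $\{|t|\le\frac12\}$, and in $C^1$ near $t=\pm\frac12$. For large $j$, the function $t$ is temporal for $g_j$, the slice $t=-\frac12$ is expanding, and the slice $t=\frac12$ is contracting. Between two such barriers there is a maximal spacelike Cauchy hypersurface \cite{Ger}, and it is diffeomorphic to $\mathcal S$. By the Gauss equation and the weak energy condition, its scalar curvature is non-negative. A closed hyperbolic manifold carries no such metric \cite{GL}. Hence Theorem \ref{thm:main} is false for the weak energy condition, already for a single shell between two flat regions.
\end{example}

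\appendix

\section{Stationary fields}\label{app:stat}

We collect the standard facts used in Sections \ref{sec:mean} and \ref{sec:vac}; compare \cite{PV}.

Translations act continuously on the compact metric space $\Hh_\lambda$. Let $\mathcal W\subset\R^n$ be a subspace. Let $w_j$ be probability densities on $\mathcal W$ with $\|w_j(\cdot+z)-w_j\|_{L^1}\to0$ for each $z\in\mathcal W$. For any $h_j\in\Hh_\lambda$, the laws of $h_j(\cdot+x)$, with $x$ distributed according to $w_j$, have a weakly convergent subsequence. The limit $\Pp$ is a $\mathcal W$-invariant probability measure, and we denote its expectation by $\E$.

A \emph{stationary field} has the form $f(x)=f_0(h(\cdot+x))$ for a measurable function $f_0$. Examples are $\pa h$, $h_y-\bar h$ and $\F[h]$. If $f$ and its derivatives are bounded, then its derivatives along $\mathcal W$ have expectation zero.

Translations along $\mathcal W$ act unitarily on $L^2(\Pp)$. By the spectral theorem, bounded Borel Fourier multipliers act on square integrable stationary fields, with norm at most their supremum. The projection onto frequency zero is the \emph{invariant part}. It is the conditional expectation on the invariant sets, and the $L^2$ limit of averages at large scales.

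A vector-valued field $f$ has a spectral measure $\mathsf M(\xi)\,dm(\xi)$, where $\mathsf M(\xi)$ is a positive semidefinite Hermitian matrix. The support of this measure is the \emph{spectrum} of $f$. For a quadratic form $q_0$ we have $\E\,q_0(f)=\int\tr(q_0\mathsf M)\,dm$. If $f$ solves a linear equation with constant coefficients along $\mathcal W$, then the range of $\mathsf M(\xi)$ lies in the kernel of the symbol for almost every $\xi$. So it suffices to check the sign of the Hermitian extension of $q_0$ on these kernels. Their elements are the amplitudes of Section \ref{sec:mean}.

On a bounded field, a multiplier with integrable kernel acts by convolution. For $\mathcal W=\R^n$, almost every realization of a bounded field has its Fourier transform supported in the spectrum. Hence the spectrum of a product of two bounded fields with compact spectra lies in the sum of the two spectra.

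\section{Averages over diffeomorphisms}\label{app:av}

We keep the notation of Section \ref{sec:av}.

\begin{lemma}\label{lem:app}
The tensor $\bar h^\eps$ is smooth, with derivatives bounded on bounded sets. Moreover
\[
T^\eps=\int\Rc_\eps(h^\eps_y)\,\rho\,dy+\F[h^\eps]+O(\eps),
\]
uniformly for $p\in K$ and $x$ in bounded sets.
\end{lemma}

\begin{proof}
Put $\Psi_y(x)=\eps^{-1}\Phi_{\eps y}(\eps x)$. Then
\[
h_y^\eps=D\Psi_y^T\,(h^\eps\circ\Psi_y)\,D\Psi_y+\eps^{-1}\big(D\Psi_y^T\,\eta\,D\Psi_y-\eta\big).
\]
In $C^\infty_\loc$ with respect to $(x,y)$, we have $\Psi_y(x)=x+Vy+O(\eps)$, and the last summand equals $By+O(\eps)$. Any smooth function of $(\eps,h^\eps_y,\pa h_y^\eps)$ can thus be written as
\[
F_\eps\big(x,y,h^\eps(\Psi_y(x)),\pa h^\eps(\Psi_y(x))\big),
\]
where $F_\eps$ is smooth and $F_\eps=F_0+O(\eps)$ in $C^\infty_\loc$.

Split $y=(y',y'')$ with $y''\in\ker V$ and $y'\perp\ker V$. In the $\rho$-average of this function, substitute $z=\Psi_y(x)$ for $y'$. The substitution is $O(\eps)$-close in $C^\infty_\loc$ to $z=x+Vy'$. Afterwards $h^\eps$ and $\pa h^\eps$ are evaluated at the integration variable $z$, so derivatives in $x$ do not act on them. The average is therefore smooth in $x$, with locally bounded derivatives. Up to $O(\eps)$ in $C^\infty_\loc$, it equals the average formed with $h^\eps(\cdot+Vy)+By$ in place of $h_y^\eps$.

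We apply this to $h_y^\eps$ itself, and to the expressions $f\,\pa k$ and $f\,\pa k\,\pa k$ from which $Q$ and $\Rc'_\eps$ are built. It shows that $\Rc'_\eps(\bar h^\eps)$ and $\int\Rc'_\eps(h_y^\eps)\rho\,dy$ are bounded, and that
\[
Q(\bar h^\eps,\bar h^\eps)-\int Q(h_y^\eps,h_y^\eps)\,\rho\,dy=\F[h^\eps]+O(\eps).
\]
The terms of order $\eps^{-1}$ in \eqref{exp} cancel exactly, because $L\bar h^\eps=\int Lh_y^\eps\,\rho\,dy$.
\end{proof}

\end{document}
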